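\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\title{Narrow equidistribution of closed geodesics through Kac's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schapira and Tapie proved that, on a negatively curved manifold with a finite mixing Gibbs measure, the weighted closed geodesics meeting a compact set equidistribute against bounded continuous functions, and therefore obey Margulis's counting asymptotic. We give a short proof. The length of an excursion of a closed geodesic is bounded by the return time of nearby orbits to a fixed ball, and this return time is integrable by Kac's inequality.
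\footnote{Keywords: closed geodesics, Gibbs measure, narrow convergence, return time, counting.}
\footnote{MSC Classification: 37A25, 37D35, 37D40.}
\end{abstract}

\section{Introduction}

On a compact negatively curved manifold, the number of closed geodesics of length at most $T$ is asymptotic to $e^{hT}/(hT)$, where $h$ is the entropy \cite{Mar}, and these geodesics equidistribute toward the measure of maximal entropy \cite{Bow}. Both statements have versions weighted by a H\"older potential \cite{PP}. In this setting, counting is a special case of equidistribution: one tests against the function $1$.

Without compactness the two questions separate. When the Gibbs measure is finite and mixing, Roblin \cite{Rob} and Paulin--Pollicott--Schapira \cite{PPS} established \emph{vague} equidistribution, that is, convergence against compactly supported continuous functions. Counting requires \emph{narrow} equidistribution, against all bounded continuous functions, which they obtained for geometrically finite manifolds. The general case is a theorem of Schapira and Tapie \cite{ST}. This note gives a simpler proof of it.

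\medskip

We keep their notation. Let $(g^t)$ be the geodesic flow on $T^1M$. Write $\cP'(T)$ for the set of its primitive periodic orbits $p$ of length $\ell(p)\le T$, and $\cP'_\cW(T)$ for the subset of those meeting a set $\cW\subset T^1M$. The length measure along $p$ is $\cL_p$. A potential $F$ has a critical exponent $\delta_F$ and a Gibbs measure $m_F$, recalled in Section~\ref{sec:gibbs}. As in \cite{ST}, manifolds are complete and nonelementary.

\begin{theo}[Schapira--Tapie]\label{theo:main}
Suppose that $M$ has sectional curvature at most $-a^2<0$ and that its geodesic flow is topologically mixing on the nonwandering set. Consider a H\"older potential $F:T^1M\to\bbR$ with $0<\delta_F<\infty$ and $m_F$ finite, and a compact set $W\subset M$ such that some periodic orbit meets the interior of $\cW=T^1W$. Then, as $T\to+\infty$, the measures
\[
m_{T,W}=\delta_F\,T e^{-\delta_F T}\sum_{p\in\cP'_\cW(T)}e^{\int_pF}\,\frac{\cL_p}{\ell(p)}
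\]
converge narrowly to $m_F/\|m_F\|$.
\end{theo}

Taking total masses yields the counting asymptotic.

\begin{coro}
In the setting of Theorem~\ref{theo:main}, $\displaystyle\sum_{p\in\cP'_\cW(T)}e^{\int_pF}\sim\frac{e^{\delta_FT}}{\delta_FT}$ as $T\to+\infty$.
\end{coro}

The proof in \cite{ST} starts from the vague theorem of \cite{PPS} and has two main steps. The first shows that orbits missing $\cW$ are negligible, and the second shows that the measures are tight. Each step encodes periodic orbits by special elements of $\pi_1(M)$ and compares the resulting sum with a series, whose convergence is the finiteness criterion of Pit and Schapira \cite{PS}. The comparisons rely on distortion bounds, the Shadow Lemma, and an estimate for sums over shadows.

We keep the starting point and the two steps, but we need neither the encoding nor the criterion. The first step follows in a few lines from ergodicity, because the orbits missing $\cW$ lie in a closed null set. For the second, we dominate sums over periodic orbits by integrals against $m_F$ (Proposition~\ref{prop:dom}), and take a return time as the integrand. Tightness then amounts to the integrability of that return time.

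The ingredients have a history. Kac's lemma is the basis of the criterion in \cite{PS}, together with the observation that a geodesic following a long excursion must avoid a slightly smaller set. Our simplification is to apply these two ideas directly to the periodic orbits. The lower bound inside Proposition~\ref{prop:dom} is a variant of the Shadow Lemma of Sullivan and Mohsen, see \cite[Lemma 3.10]{PPS} and \cite{PS}; we prove it from the definition of $m_F$. Other results on the counting and equidistribution of periodic orbits in noncompact spaces, such as those of Velozo \cite{Vel} and Climenhaga--Thompson--Wang \cite{CTW}, assume strong positive recurrence, which is more restrictive than finiteness of $m_F$.

\medskip

For pinched curvature, the proof is complete at the end of Section~\ref{sec:narrow}. The vague theorem is stated in \cite{PPS} only in that case, although \cite{ST} applies it with no lower curvature bound. To cover the full statement, Section~\ref{sec:beyond} proves the vague theorem in that generality. Thus the only results we take for granted, besides elementary geometry, are the construction of $m_F$ and Babillot's mixing theorem. Section~\ref{sec:beyond} also treats $CAT(-1)$ spaces.

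\section{Thermodynamical formalism}

\subsection{Geometry in negative curvature}

Let $X$ be the universal cover of $M$ and $\Gamma$ its deck group. Fix $o\in X$, and let $B_R$ be the closed ball of radius $R$ about $o$. For $v\in T^1X$, write $v(t)$ for the base point of $g^tv$, and $v^\pm\in\partial X$ for the endpoints of this geodesic. Let $\partial^2X$ be the set of pairs of distinct boundary points, and $\partial^2_RX$ the subset of pairs whose geodesic meets $B_R$. With $\beta_\xi(x,y)=\lim_{z\to\xi}(d(x,z)-d(y,z))$, the Hopf coordinates
\[
v\mapsto(v^-,v^+,s^+(v)),\qquad s^+(v)=\beta_{v^+}(o,v(0)),
\]
identify $T^1X$ with $\partial^2X\times\bbR$, and the flow with translation in $\bbR$.

We use three standard consequences of the upper curvature bound.
\begin{itemize}
\item[(H1)] The function $t\mapsto d(u(t),v(t))$ is convex. Hence it is nonincreasing if $u^+=v^+$, and nondecreasing if $u^-=v^-$.
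\item[(H2)] For every $D$ there is $b>0$ with the following property. If $d(u(t),v(t))\le D$ on $[0,\ell]$, then for each $t\in[b,\ell-b]$ there is $s$ with $|s-t|<b$ and $d(u(t),v(s))\le1$.
\item[(H3)] Each $\partial_R^2X$ is compact, and every compact subset of $\partial^2X$ lies in one of them.
\end{itemize}

A hyperbolic element $\gamma\in\Gamma$ translates its axis, oriented from $\gamma^-$ to $\gamma^+$, by a length $\ell(\gamma)$. Let $\cH_R$ be the set of hyperbolic elements whose axis meets $B_R$. Only finitely many of them have length below a given bound, since $d(o,\gamma o)\le\ell(\gamma)+2R$. For $\gamma\in\cH_R$, let $v_\gamma$ be the unit vector tangent to the oriented axis at its \emph{last} point in $B_R$.

\subsection{Gibbs measures}\label{sec:gibbs}

We recall the construction from \cite[Chapter 3]{PPS}; see \cite[Chapters 3 and 4]{BPP} for spaces with only an upper curvature bound. Lift $F$ to $T^1X$, and let $\int_x^y$ denote integration along the oriented segment from $x$ to $y$. The number $\delta=\delta_F$ is the critical exponent of the series $\sum_{\gamma\in\Gamma}\exp\int_o^{\gamma o}(F-s)$. The Gibbs cocycles
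\[
G^+_\xi(x,y)=\lim_{z\to\xi}\Big(\int_x^z(F-\delta)-\int_y^z(F-\delta)\Big),\qquad
G^-_\eta(x,y)=\lim_{z\to\eta}\Big(\int_z^x(F-\delta)-\int_z^y(F-\delta)\Big)
\]
are well defined, continuous and $\Gamma$-invariant. This is all that we use of the regularity of $F$.\footnote{Without a lower curvature bound, the usual distances on $T^1X$ need not be H\"older equivalent. Any choice for which this first step of the construction of $m_F$ is valid will do, for instance $\max_{|t|\le1}d(u(t),v(t))$.} The Patterson construction provides finite measures $(\nu_x^\pm)_{x\in X}$ on $\partial X$, with support equal to the limit set $\Lambda$, such that
\[
\gamma_*\nu^\pm_x=\nu^\pm_{\gamma x},\qquad d\nu^\pm_x(\zeta)=e^{G^\pm_\zeta(x,y)}\,d\nu^\pm_y(\zeta).
\]
Put $\nu^\pm=\nu_o^\pm$. The measure $m_F$ is the quotient by $\Gamma$ of
\[
d\widetilde m(\eta,\xi,s)=\rho(\eta,\xi)\,d\nu^-(\eta)\,d\nu^+(\xi)\,ds,\qquad
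\rho(\eta,\xi)=e^{G^-_\eta(x,o)+G^+_\xi(x,o)},
\]
where $x$ is any point of the geodesic $(\eta,\xi)$. The function $\rho$ is positive and continuous on $\partial^2X$.

From now on the hypotheses of Theorem~\ref{theo:main} are in force. We scale $\nu^+$ so that $m=m_F$ is a probability measure. By Babillot's theorem, a finite Gibbs measure is mixing when the flow is topologically mixing on its nonwandering set (\cite{Bab}, \cite{Dal}; see \cite[Chapter 4]{BPP}). So $m$ is mixing, and in particular ergodic.

Define the \emph{weights} $w(p)=e^{\int_p(F-\delta)}$ and $w(\gamma)=e^{\int_y^{\gamma y}(F-\delta)}$, where $y$ is on the axis of $\gamma$. They appear in the classical scaling property of the measures $\sigma_\eta=\rho(\eta,\cdot)\,\nu^+$ on $\partial X\setminus\{\eta\}$.

\begin{lemm}\label{lemm:scale}
If $\gamma$ is hyperbolic and $A\subset\partial X\setminus\{\gamma^-\}$ is Borel, then $\sigma_{\gamma^-}(\gamma A)=w(\gamma)\,\sigma_{\gamma^-}(A)$.
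\end{lemm}

\begin{proof}
Let $\eta=\gamma^-$. We have $d\nu^+(\gamma\xi)=e^{G^+_\xi(\gamma^{-1}o,o)}d\nu^+(\xi)$. If $x$ lies on $(\eta,\xi)$, then $\gamma x$ lies on $(\eta,\gamma\xi)$, and the cocycle relation gives
\[
\rho(\eta,\gamma\xi)\,e^{G^+_\xi(\gamma^{-1}o,o)}=e^{G^-_\eta(\gamma x,o)+G^+_\xi(x,o)}=e^{G^-_\eta(\gamma x,x)}\rho(\eta,\xi).
\]
Since $\gamma$ fixes $\eta$, the number $G^-_\eta(\gamma x,x)$ is the same for all $x\in X$. On the axis it equals $\log w(\gamma)$.
\end{proof}

\subsection{Dominating periodic orbits by the Gibbs measure}

The following inequality is our main tool. It matters that $r$ does not depend on $R$.

\begin{prop}\label{prop:dom}
There is $r>0$ with the following property. Given $R>0$, put $D=3(r+R)$ and
\[
E_\gamma=\{u\in T^1B_r:\ d(u(t),v_\gamma(t))\le D\ \text{ for all }0\le t\le\ell(\gamma)\},\qquad\gamma\in\cH_R.
\]
Then there is $C>0$ such that, for all $T\in\bbR$ and all Borel functions $f:T^1B_r\to[0,\infty]$,
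\begin{equation}\label{eq:dom}
\sum_{\substack{\gamma\in\cH_R\\T-1<\ell(\gamma)\le T}}w(\gamma)\,\inf_{E_\gamma}f\ \le\ C\int_{T^1B_r}f\,d\widetilde m.
\end{equation}
\end{prop}

\begin{proof}
If $u\in E_\gamma$ and $T-1<\ell(\gamma)\le T$, then $d(u(T),\gamma o)\le D+R+1$. As $\Gamma$ acts properly, the sets $E_\gamma$ in the sum overlap with multiplicity bounded independently of $T$. It therefore suffices to bound $\widetilde m(E_\gamma)/w(\gamma)$ from below on $\cH_R$.

Take two limit points, compact neighbourhoods $V_1,V_2$ of them in $\partial X$, and disjoint open sets $O_i\supset V_i$. By (H3), choose $r>1$ so that $\partial^2_{r-1}X$ contains both sets $V_i\times(\partial X\setminus O_i)$. For every $\zeta\in\partial X$, the set
\[
A(\zeta)=\{\zeta':(\zeta,\zeta')\in\partial^2_{r-1}X\}
\]
then contains $V_1$ or $V_2$, so its $\nu^\pm$-measures are bounded below. Moreover $\rho$ is bounded below on $\partial^2_{r-1}X$, and a geodesic meeting $B_{r-1}$ spends time at least $2$ in $B_r$. Hence there is $c_0>0$ such that, for all $\zeta\in\partial X$ and all Borel sets $A\subset\partial X$,
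\begin{equation}\label{eq:fibres}
\sigma_\zeta(A(\zeta))\ge c_0,\qquad\widetilde m\{u\in T^1B_r:u^+\in A\}\ge c_0\,\nu^+(A).
\end{equation}

Let $\gamma\in\cH_R$, $\ell=\ell(\gamma)$ and $A=\gamma A(\gamma^-)$. For $\xi\in A$, the geodesic from $\gamma^-$ to $\xi$ meets $\gamma B_r$. Parametrize it as $z(t)$ with $z(\ell)\in\gamma B_r$. Since $v_\gamma(\ell)\in\gamma B_R$, (H1) gives
\[
d(z(t),v_\gamma(t))\le r+R\qquad\text{for }t\le\ell.
\]
In particular $z(0)\in B_{r+2R}$, which has two consequences. First, $\rho(\gamma^-,\xi)\le c_1$, where $c_1$ is the maximum of $\rho$ on $\partial^2_{r+2R}X$. Second, by (H1) again, any $u\in T^1B_r$ with $u^+=\xi$ satisfies $d(u(t),z(t))\le2(r+R)$ for $t\ge0$, and so belongs to $E_\gamma$. Now \eqref{eq:fibres} and Lemma~\ref{lemm:scale} give
\[
\widetilde m(E_\gamma)\ge c_0\,\nu^+(A)\ge\frac{c_0}{c_1}\,\sigma_{\gamma^-}(A)=\frac{c_0}{c_1}\,w(\gamma)\,\sigma_{\gamma^-}(A(\gamma^-))\ge\frac{c_0^2}{c_1}\,w(\gamma).\qedhere
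\]
\end{proof}

\subsection{The vague equidistribution theorem}

Let $m_T$ be defined like $m_{T,W}$, but with the sum taken over all of $\cP'(T)$.

\begin{theo}\label{theo:vague}
The measures $m_T$ converge vaguely to $m$ as $T\to+\infty$.
\end{theo}

For pinched curvature this is \cite[Theorem 9.11]{PPS}. A proof that does not use pinching is given in Section~\ref{sec:vagueproof}.

\section{Equidistribution against bounded functions}\label{sec:narrow}

We show that the measures $m_{T,W}$ converge vaguely, and then that they are tight.

\subsection{Vague convergence}

\begin{prop}\label{prop:vague}
The measures $m_{T,W}$ converge vaguely to $m$.
\end{prop}

\begin{proof}
Let $Z$ be the closed invariant set of vectors whose orbit avoids the interior of $\cW$. This interior contains a periodic vector, and periodic vectors lie in the support of $m$. So $m(Z)=0$ by ergodicity. The positive measure $m_T-m_{T,W}$ is carried by $Z$. For every compact $Q\subset T^1M$, Theorem~\ref{theo:vague} thus gives
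\[
\limsup_{T\to\infty}\,(m_T-m_{T,W})(Q)\le\limsup_{T\to\infty}\,m_T(Z\cap Q)\le m(Z\cap Q)=0.\qedhere
\]
\end{proof}

\subsection{Tightness}

Take $r$ from Proposition~\ref{prop:dom}. Fix $R\ge r+1$ so that the image $K$ of $B_R$ in $M$ contains $W$. Let $Q_n\subset T^1M$ be the compact set of vectors based within distance $n$ of $K$.

\begin{prop}\label{prop:tight}
We have $\sup_{T>0}m_{T,W}(Q_n^c)\to0$ as $n\to\infty$.
\end{prop}

\begin{proof}
Let $b$ be given by (H2) for $D=3(r+R)$. Let $U$ be the image of $T^1B_r$ in $T^1M$, and let
\[
\tau(u)=\inf\{k\ge1:g^{kb}u\in U\},\qquad u\in U,
\]
be the first return time of the map $g^b$. The sets $g^{kb}\{\tau>k\}$, $k\ge0$, are pairwise disjoint, whence Kac's inequality $\int_U\tau\,dm\le1$. The projection $T^1B_r\to U$ has fibres of bounded cardinality, so the lift of $\tau$ is $\widetilde m$-integrable on $T^1B_r$.

For $\gamma\in\cH_R$, put $L(\gamma)=\inf\{t>0:v_\gamma(t)\in\Gamma B_R\}\le\ell(\gamma)$. We claim that
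\begin{equation}\label{eq:return}
L(\gamma)\le2b\,\tau(u)\qquad\text{for all }u\in E_\gamma.
\end{equation}
If not, the time $t=b\,\tau(u)$ lies in $[b,L(\gamma)-b]$, and $u(t)\in\Gamma B_r$. By (H2), there is $s\in(0,L(\gamma))$ with $v_\gamma(s)\in\Gamma B_{r+1}\subset\Gamma B_R$. This contradicts the definition of $L(\gamma)$.

Call \emph{excursion} a connected component of $p\setminus T^1K$, where $p$ is a primitive periodic orbit meeting $\cW$. Lift an excursion to an arc $\{g^tv:0<t<L\}$ with $v(0)\in B_R$, and choose $\gamma\in\Gamma$ with $\gamma v=g^{\ell(p)}v$. Then $\ell(\gamma)=\ell(p)$ and $w(\gamma)=w(p)$. Since $B_R$ is convex, $v=v_\gamma$ and $L=L(\gamma)$. In particular $\gamma$ determines both $p$ and the excursion.

The part of $p$ outside $Q_n$ lies in excursions of length greater than $2n$. Using \eqref{eq:return}, and \eqref{eq:dom} with $f=2b\tau\,\one_{\{b\tau>n\}}$, we get for every $T\in\bbR$
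\begin{equation}\label{eq:tail}
\sum_{\substack{p\in\cP'_\cW(T)\\\ell(p)>T-1}}w(p)\,\cL_p(Q_n^c)
\ \le\sum_{\substack{\gamma\in\cH_R,\ L(\gamma)>2n\\T-1<\ell(\gamma)\le T}}w(\gamma)L(\gamma)
\ \le\ 2bC\int_{T^1B_r\cap\{b\tau>n\}}\tau\,d\widetilde m\ =:\ \varepsilon_n.
\end{equation}
The number $\varepsilon_n$ does not depend on $T$, and it tends to $0$ because $\tau$ is integrable.

It remains to sum over the lengths. If $T-j-1<\ell(p)\le T-j$ with $j\ge0$, the coefficient of $\cL_p$ in $m_{T,W}$ is
\begin{equation}\label{eq:coeff}
\delta\,\frac{T}{\ell(p)}\,e^{-\delta(T-\ell(p))}\,w(p)\ \le\ \delta\Big(1+\frac{j+1}{\ell(p)}\Big)e^{-\delta j}\,w(p).
\end{equation}
For $n\ge1$, only orbits with $\ell(p)\ge1$ leave $Q_n$. Hence $m_{T,W}(Q_n^c)\le\varepsilon_n\sum_{j\ge0}\delta(j+2)e^{-\delta j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $\varphi$ be bounded and continuous. Choose $\chi\in C_c(T^1M)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_n$. Then
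\[
|m_{T,W}(\varphi)-m(\varphi)|\le|m_{T,W}(\chi\varphi)-m(\chi\varphi)|+\|\varphi\|_\infty\big(m_{T,W}(Q_n^c)+m(Q_n^c)\big).
\]
Let $T\to\infty$ using Proposition~\ref{prop:vague}, then $n\to\infty$ using Proposition~\ref{prop:tight}. \qed

\section{Beyond pinched curvature}\label{sec:beyond}

\subsection{Proof of Theorem~\ref{theo:vague} without a lower curvature bound}\label{sec:vagueproof}

This is the mixing argument of Margulis \cite{Mar}, adapted to noncompact spaces in \cite{Rob,PPS}. We run it with continuous test functions and Lemma~\ref{lemm:scale}. Nothing from Section~\ref{sec:narrow} is used, apart from the elementary inequality \eqref{eq:coeff}.

Recall the \emph{convergence property} of $\Gamma$. If $\gamma_no\to\xi$ and $\gamma_n^{-1}o\to\eta$, where $\xi,\eta\in\partial X$, then $\gamma_n\to\xi$ locally uniformly on $\partial X\setminus\{\eta\}$. If moreover $\xi\ne\eta$, then $\gamma_n$ is eventually hyperbolic and $(\gamma_n^-,\gamma_n^+)\to(\eta,\xi)$.

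Writing $\Delta$ for Dirac masses in Hopf coordinates, define measures on $T^1X$ by
\[
\lambda_t=\sum_{\gamma\text{ hyperbolic}}w(\gamma)\,\Delta_{(\gamma^-,\,\gamma^+,\,t-\ell(\gamma))}.
\]
Taking $f=1$ in \eqref{eq:dom} gives, for every $R$, a constant $C_R$ such that
\begin{equation}\label{eq:mass}
\sum_{\gamma\in\cH_R,\ t-1<\ell(\gamma)\le t}w(\gamma)\le C_R\qquad\text{for all }t.
\end{equation}
In particular, the $\lambda_t$ are uniformly bounded on each compact set.

\begin{lemm}\label{lemm:axes}
The measures $\lambda_t$ converge vaguely to $\widetilde m$ as $t\to+\infty$. The same holds for the measures $\lambda'_t$ obtained by summing over primitive elements only.
\end{lemm}

\begin{proof}
Besides $s^+$, we use the time coordinate $s^-(v)=\beta_{v^-}(v(0),o)$. The difference $s^+-s^-$ is a continuous function $h(v^-,v^+)$ on $\partial^2X$. Let $f^\pm\ge0$ be continuous functions on $\partial X$ whose supports have disjoint compact neighbourhoods $V^\pm$. For $\chi\in C_c(\bbR)$, put
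\[
f(\eta,\xi)=f^-(\eta)f^+(\xi),\qquad I=\nu^-(f^-)\,\nu^+(f^+),\qquad
\Phi^\pm_\chi(v)=\frac{f(v^-,v^+)}{\rho(v^-,v^+)}\,\chi(s^\pm(v)),
\]
so that $\widetilde m(\Phi^\pm_\chi)=I\int\chi$. Given $\chi_1,\chi_2\in C_c(\bbR)$, let $\chi(\theta)=\int\chi_1(s)\chi_2(s+\theta)\,ds$. Mixing says that
\begin{equation}\label{eq:mix}
\sum_{\gamma\in\Gamma}J_\gamma(t)\longrightarrow I^2\int\chi,\qquad\text{where}\quad
J_\gamma(t)=\int\Phi^+_{\chi_1}(v)\,\Phi^-_{\chi_2}(\gamma^{-1}g^tv)\,d\widetilde m(v).
\end{equation}

Suppose that the integrand is nonzero at $v$, and put $v'=\gamma^{-1}g^tv$. Then $\gamma o$ and $\gamma^{-1}o$ are at bounded distance from $v(t)$ and $v'(-t)$. For large $t$, they are therefore close to $\supp f^+$ and $\supp f^-$ respectively. By the convergence property and (H3), for large $t$ the element $\gamma$ belongs to
\[
\Gamma(t)=\{\gamma\text{ hyperbolic}:\ \gamma^\pm\in V^\pm,\ |\ell(\gamma)-t|\le c\},
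\]
where $c$ is a constant. Enlarge $c$ so that $\Gamma(t)$ also contains every element contributing to $\lambda_t(\Phi^-_\chi)$. By the convergence property again, the distances from $\gamma\xi$ to $\gamma^+$ and from $\gamma^{-1}\eta$ to $\gamma^-$ tend to $0$ as $t\to\infty$, uniformly in $\gamma\in\Gamma(t)$ and $(\eta,\xi)\in V^-\times V^+$. The terms $o(1)$ below are uniform in the same sense.

Let $\gamma\in\Gamma(t)$ and write $v=(\eta,\gamma\xi,s)$. The integrand vanishes unless $(\eta,\xi)\in V^-\times V^+$. The difference $s^+(\gamma y)-s^+(y)$ depends only on $y^+$, and $s^-(\gamma y)-s^-(y)=\ell(\gamma)$ when $y^-=\gamma^-$. So for $y^+=\xi$ the first difference equals $\ell(\gamma)+h(\gamma^-,\gamma\xi)-h(\gamma^-,\xi)$. Consequently
\[
s^-(v')=s+t-\ell(\gamma)-h(\gamma^-,\gamma\xi)+h(\gamma^-,\xi)-h(\gamma^{-1}\eta,\xi)=s+\theta+o(1),
\]
where $\theta=t-\ell(\gamma)-h(\gamma^-,\gamma^+)$ is the value of $s^-$ at the point $(\gamma^-,\gamma^+,t-\ell(\gamma))$. Changing variables by Lemma~\ref{lemm:scale}, we find
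\begin{align*}
\frac{J_\gamma(t)}{w(\gamma)}
&=\iiint\frac{f(\eta,\gamma\xi)\,f(\gamma^{-1}\eta,\xi)\,\rho(\gamma^-,\xi)}{\rho(\gamma^-,\gamma\xi)\,\rho(\gamma^{-1}\eta,\xi)}\,\chi_1(s)\,\chi_2(s+\theta+o(1))\,d\nu^-(\eta)\,d\nu^+(\xi)\,ds\\
&=I\,\frac{f(\gamma^-,\gamma^+)}{\rho(\gamma^-,\gamma^+)}\,\chi(\theta)+o(1).
\end{align*}
The total weight of $\Gamma(t)$ is bounded by \eqref{eq:mass}. So the sum in \eqref{eq:mix} equals $I\lambda_t(\Phi^-_\chi)+o(1)$, and $\lambda_t(\Phi^-_\chi)\to\widetilde m(\Phi^-_\chi)$ if $I>0$. If $I=0$, then $f$ vanishes on $\Lambda\times\Lambda$ and both integrals are zero. Every function in $C_c(T^1X)$ is a uniform limit of linear combinations of such functions $\Phi^-_\chi$, with supports in a fixed compact set. The first assertion follows.

For the second, fix $R$ and let $q(t)=\sup\{w(\gamma):\gamma\in\cH_R,\ \ell(\gamma)\ge t\}$. The compact set $S=\partial^2_RX\times\{0\}$ is $\widetilde m$-null, and $w(\gamma)\le\lambda_{\ell(\gamma)}(S)$ for $\gamma\in\cH_R$. Hence $q(t)\to0$. Since $w(\gamma^k)=w(\gamma)^k$, every $\gamma\in\cH_R$ has weight less than $1$, and therefore $q(0)<1$. By \eqref{eq:mass}, the proper powers in $\cH_R$ with length in $(t-1,t]$ have total weight at most
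\[
\sum_{k\ge2}\ \sum_{\gamma\in\cH_R,\ t-1<k\ell(\gamma)\le t}w(\gamma)^k\ \le\ C_R\sum_{k\ge2}q\Big(\frac{t-1}{k}\Big)^{k-1}.
\]
This tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:vague}]
The lift of any $\varphi\in C_c(T^1M)$ can be written $\sum_{\gamma\in\Gamma}\psi\circ\gamma$ with $\psi\in C_c(T^1X)$. Let $\bar\psi(\eta,\xi)=\int\psi(\eta,\xi,s)\,ds$; this function is supported in some $\partial^2_RX$. The lifts of primitive periodic orbits are the oriented axes of primitive hyperbolic elements, each occurring once. Therefore
\[
m_T(\varphi)=\int_{\{0\le s<T\}}\bar\psi(\eta,\xi)\,\frac{T}{T-s}\,\delta e^{-\delta s}\,d\lambda'_T(\eta,\xi,s).
\]
For fixed $n$, the part with $s<n$ tends to $(1-e^{-\delta n})\,\widetilde m(\psi)=(1-e^{-\delta n})\,m(\varphi)$, by Lemma~\ref{lemm:axes} and because the sets $\{s=0\}$ and $\{s=n\}$ are $\widetilde m$-null. Lengths in $\cH_R$ are bounded away from $0$. So by \eqref{eq:coeff} and \eqref{eq:mass}, the remaining part is $O\big(\sum_{j\ge n}(j+2)e^{-\delta j}\big)$, uniformly in $T$. Let $n\to\infty$.
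\end{proof}

\subsection{\texorpdfstring{$CAT(-1)$}{CAT(-1)} spaces}

Let $X$ be a proper $CAT(-1)$ space, let $\Gamma$ be a nonelementary discrete group of isometries, and read $T^1X$ as the space of parametrized geodesic lines. Facts (H1)--(H3) still hold. The proofs of Lemma~\ref{lemm:scale}, Proposition~\ref{prop:dom} and Section~\ref{sec:narrow} use nothing else about the geometry, and they do not require $\Gamma$ to act freely. For $F=0$, mixing and Theorem~\ref{theo:vague} are due to Roblin \cite[Chapters 3 and 5]{Rob}. We thus also recover \cite[Theorem 1.3]{ST}: when the Bowen--Margulis--Sullivan measure is finite and the flow is topologically mixing, Theorem~\ref{theo:main} holds on $X/\Gamma$ with $F=0$.

\begin{rema}
If $\Gamma$ is torsion free, Section~\ref{sec:vagueproof} applies unchanged as well. In that case Theorem~\ref{theo:main} extends to the potentials on $CAT(-1)$ spaces with the HC-property of \cite{BPP}, for which the construction of Section~\ref{sec:gibbs} and the mixing theorem are available. The closing remark of \cite{ST} anticipates such an extension.
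\end{rema}

\begin{thebibliography}{CTW}

\bibitem[Bab]{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002), 61--76.

\bibitem[Bow]{Bow} R. Bowen, \emph{The equidistribution of closed geodesics}, Amer. J. Math. 94 (1972), 413--423.

\bibitem[BPP]{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \emph{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progress in Mathematics 329, Birkh\"auser, 2019.

\bibitem[CTW]{CTW} V. Climenhaga, D. J. Thompson and T. Wang, \emph{Thermodynamic formalism for non-compact systems with expansivity and specification}, arXiv:2606.20405.

\bibitem[Dal]{Dal} F. Dal'Bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem[Mar]{Mar} G. A. Margulis, \emph{On some aspects of the theory of Anosov systems}, Springer, 2004.

\bibitem[PP]{PP} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188 (1990).

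\bibitem[PPS]{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem[PS]{PS} V. Pit and B. Schapira, \emph{Finiteness of Gibbs measures on noncompact manifolds with pinched negative curvature}, Ann. Inst. Fourier 68 (2018), 457--510.

\bibitem[Rob]{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem[ST]{ST} B. Schapira and S. Tapie, \emph{Narrow equidistribution and counting of closed geodesics on noncompact manifolds}, Groups Geom. Dyn. 15 (2021), 1085--1101. References are to the version arXiv:1907.10898.

\bibitem[Vel]{Vel} A. Velozo, \emph{Thermodynamic formalism and the entropy at infinity of the geodesic flow}, arXiv:1711.06796.

\end{thebibliography}

\end{document}
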